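\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper, margin=0.75in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp convergence of entropy production in Markov chain approximations of diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study how accurately a Markov chain on a grid of spacing $h$ reproduces the entropy production rate of a nonequilibrium diffusion. For planar diffusions with diagonal noise, Nartallo-Kaluarachchi, Lambiotte and Goriely obtained convergence with an error $O(h)$, assuming that the stationary distribution converges. We extend their Scharfetter-Gummel chain to any dimension and any smooth, uniformly elliptic diffusion matrix, and we remove this assumption. For confining drifts of polynomial growth on $\R^d$, we prove that the entropy production rate has an expansion to all orders in $h^2$, with an explicit leading coefficient. We then consider limit-cycle oscillators with weak noise of strength $\eps$. We prove that the relative error is $O(h^2/(h+\eps))$, uniformly for $h$ up to a multiple of $\sqrt\eps$, and we find the function that governs the crossover at $h\sim\eps$. The entropy production is therefore recovered even on grids whose numerical diffusion far exceeds the physical one. Exact error constants for the Ornstein-Uhlenbeck process and the Hopf oscillator show that both rates are sharp.
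\end{abstract}
\maketitle

\section{Introduction}
Molecular motors, hair-cell bundles and neural populations are all driven by a combination of systematic forces and noise. Their standard model is a \textit{diffusion}, the solution of an It\^o \textit{stochastic differential equation}
\begin{align}
dX(t)=f(X(t))\,dt+\Sigma(X(t))\,dW(t),\qquad X(t)\in\R^d, \label{eq:sde}
\end{align}
with \textit{drift} $f$ and \textit{diffusion matrix} $D=\frac12\Sigma\Sigma^\top$. Such systems usually settle into a \textit{nonequilibrium steady-state} (NESS), whose irreversibility is measured by the \textit{entropy production rate} (EPR) \cite{Seifert,Jiang}. As the EPR is rarely available in closed form, it is natural to replace the diffusion by a Markov chain on a grid. However, convergence of the dynamics does not imply convergence of the EPR \cite{Busiello}.

Nartallo-Kaluarachchi, Lambiotte and Goriely \cite{NLG} addressed this problem with the \textit{Scharfetter-Gummel} (SG) discretisation \cite{SG}. For planar diffusions with diagonal $D$, they expanded the EPR edge by edge and recovered the continuous value up to a first-order error. Their calculation takes the convergence of the stationary distribution as given, and does not control the remainders in the tails of an unbounded domain. It also leaves open the case of a diffusion matrix whose eigenvectors vary in space. Finally, it requires the \textit{cell P\'eclet number} $h|f|/|D|$ to be small, which is costly for oscillators with weak noise.

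Here, we remove these restrictions. We first construct an SG chain for a full diffusion matrix in any dimension. Its EPR is the stationary average of an explicit observable, so we never need pointwise information about the stationary distribution. This leads to Theorem \ref{thm:main}, which gives second-order convergence together with a complete expansion in $h^2$. Next, we let the noise strength $\eps$ tend to zero along with $h$. Theorem \ref{thm:weak} shows that, for a stable limit cycle, the relative error is $O(h^2/(h+\eps))$ whenever the grid resolves the width $\sqrt\eps$ of the stationary density. A small prescribed accuracy therefore needs $h$ of order $\sqrt\eps$, rather than $h\ll\eps$. We close by computing the error constants for the two solvable models of Ref.~\cite{NLG}.

\section{Steady-states in continuous and discrete space}
We begin by fixing our hypotheses and recalling the two definitions of the EPR.

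\subsection{Diffusions: the generator and the Poisson equation}
We write $D=\eps A$ with $0<\eps\le1$, and set
\[
b=f-\eps\nabla\cdot A,\qquad G=A^{-1}b .
\]
When $\eps$ varies, $A$ and $b$ are held fixed. For a vector field $\alpha$ and a function $u$, we define
\[
\cM\alpha=\eps\nabla\cdot(A\alpha)+b\cdot\alpha,\qquad \cL u=\cM\nabla u,
\]
so that $\cL$ is the \textit{generator} of Eq.~\eqref{eq:sde}. Given the stationary density $\pi$, the \textit{probability flux} and the EPR are \cite{Jiang}
\[
J=b\pi-\eps A\nabla\pi,\qquad \Phi=\int_{\R^d}\frac{J^\top D^{-1}J}{\pi}\,dx .
\]
Let $\cP$ be the class of smooth functions which, with each of their derivatives, grow at most polynomially. We assume the following.
\begin{itemize}
\item[(A1)] $A$ and all its derivatives are bounded, $A\succeq a_0I$ for some $a_0>0$, and $b\in\cP$.
\item[(A2)] There is a function $V(x)=1+(x-x_0)^\top P(x-x_0)$, with $P\succ0$, such that $b\cdot\nabla V\le C-cV$.
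\end{itemize}
The letters $c,C,K$ denote positive constants that may change from line to line. They never depend on $x$ or $h$, and they depend on $\eps$ only where we say so.

We use the \textit{drift criterion} of Meyn and Tweedie \cite{MT}. Suppose that an elliptic diffusion, or an irreducible Markov chain, has a generator $\mathcal G$ with $\mathcal GF\le C-cF$, where $F\ge1$ tends to infinity. Then the process does not explode and has a unique stationary law, under which the mean of $F$ is at most $C/c$. Moreover, if $|\varphi|\le F$, the expectation of $\varphi(X(t))$ started from $x$ differs from its stationary value by at most $C'\exp(-c't)F(x)$.

By (A1) and (A2), $\cL V^m\le C_m-c_mV^m$ for every $m\ge1$. Hence $\pi$ exists and has all moments. We write $\av\varphi=\int\varphi\pi\,dx$. The following facts are standard, and we prove them in App.~\ref{app:elliptic}.

\begin{lemma}\label{lem:cont}
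If $u\in\cP$, then $\av{\cL u}=0$. If $\varphi\in\cP$ and $|\varphi|\le CV^m$, then the Poisson equation $\cL u=\varphi-\av\varphi$ has a solution $u\in\cP$ with $|u|\le C_\eps V^m$. Moreover, $\eps\Phi=\av{\cM G}$.
\end{lemma}

\subsection{Markov chains: the Schnakenberg formula}
For a continuous-time Markov chain, let $L_{y,x}$ be the rate of jumps from $x$ to $y$, and let $\pi_h$ be the stationary distribution. We write $\av{\cdot}_h$ for averages under $\pi_h$. The EPR is \cite{Schnakenberg}
\begin{align}
\Phi_h=\frac12\sum_{x\ne y}\big(L_{y,x}\pi_h(x)-L_{x,y}\pi_h(y)\big)\log\frac{L_{y,x}\pi_h(x)}{L_{x,y}\pi_h(y)} . \label{eq:schnak}
\end{align}

\section{Markov chain approximations of diffusions}
In this section we construct the chain, show that it is consistent and stable, and then analyse its EPR at fixed and at weak noise.

\subsection{Earlier approaches}
Exponentially fitted rates have long been used to build master equations \cite{WPE,Holubec}, and their accuracy for gradient drifts is studied in Refs.~\cite{Heida,Chandran}. Continuum limits of the EPR have been derived by Taylor expansion in Refs.~\cite{Busiello,Stutzer,NLG}. We do not know of an earlier proof with an error rate for the EPR on $\R^d$, or of an estimate that is uniform in the noise.

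Our argument builds on several known ideas. Bou-Rabee and Vanden-Eijnden \cite{BV} proved that jump approximations on unbounded domains reproduce stationary averages to the order of their generators, although they did not consider the EPR. Error expansions for stationary averages go back to Talay and Tubaro \cite{TT}, and we use Poisson equations as Mattingly, Stuart and Tretyakov do \cite{MST}. Decomposing a matrix along lattice directions goes back to Motzkin and Wasow \cite{MW}, with efficient versions in Refs.~\cite{Tropp,BBMvor}. The matching decomposition of the drift appears, with centred differences, in Ref.~\cite{BBM}. Exponential fitting along general edges appears in Ref.~\cite{XZ}.

\subsection{A Scharfetter-Gummel chain for a full diffusion matrix}
A \textit{stencil} is a finite set $E\subset\Z^d\setminus\{0\}$, containing the unit vectors and no pair $\pm e$, together with weights $w_e(x)\ge c$ such that
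\begin{align}
A(x)=\sum_{e\in E}w_e(x)\,ee^\top . \label{eq:stencil}
\end{align}
We require that the weights and all their derivatives are bounded. If $A$ is diagonal, we can take the unit vectors with the weights $A_{ii}$. In App.~\ref{app:stencil} we show that a stencil exists for every $A$ satisfying (A1). We fix one, independent of $h$ and $\eps$.

Let $g_e=e\cdot G$ and $\partial_e=e\cdot\nabla$. By Eq.~\eqref{eq:stencil}, $b=\sum_ew_eg_e\,e$, and so
\[
\cM\alpha=\sum_e\big[\eps\,\partial_e(w_e\,e\cdot\alpha)+w_eg_e\,e\cdot\alpha\big].
\]
We apply the SG discretisation along each direction $e$. With $B(s)=s/(\exp s-1)$, the rates on $h\Z^d$ are
\begin{align}
L_{x\pm he,\,x}=\frac{\eps w_e}{h^2}\,B\Big(\mp\frac{hg_e}{\eps}\Big),\qquad\text{with $w_e,g_e$ evaluated at }x\pm\tfrac h2e . \label{eq:rates}
\end{align}
They are positive for every $h$. For $d=2$ and constant diagonal $D$, they are the rates of Ref.~\cite{NLG}, after rescaling the axes to make the cells square. When $D$ varies, it is $b$ rather than $f$ that must enter the fit, as it does in $J$.

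We take the state space $\Omega=\{x\in h\Z^d:V(x)\le R\}$ and impose no flux at the boundary by deleting the jumps that leave $\Omega$. Choose $\ell\ge1$ with $|b|+|\nabla b|\le CV^\ell$, and fix $0<\gamma\le1/\ell$.
\begin{itemize}
\item[(A3)] Either $h^{-\gamma}\le R\le h^{-1/\ell}$, or else $h^{-\gamma}\le R\le\infty$ and
\begin{align}
b\cdot\nabla V(x)\le C-c\,V(x)^{1/2}\sup_{|y-x|\le1}\big(|b(y)|+|\nabla b(y)|\big). \label{eq:strong}
\end{align}
\end{itemize}
The first option is always available and gives a finite chain. The second includes the infinite grid.

\subsection{Consistency and stability}
We introduce the centred difference and mean,
\[
\delta_e\varphi(x)=\frac{\varphi(x+\frac h2e)-\varphi(x-\frac h2e)}{h},\qquad \mu_e\varphi(x)=\frac{\varphi(x+\frac h2e)+\varphi(x-\frac h2e)}{2}.
\]
We have $B(\mp s)=\beta(s)\pm s/2$, where $\beta(s)=\frac s2\coth\frac s2$ is even. Define the \textit{effective diffusivity} $\nu_e=\eps\beta(hg_e/\eps)$. Since $u(x\pm he)-u(x)=\pm h\,\delta_eu(x\pm\frac h2e)$, the generator of the chain on the full grid is
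\begin{align}
\cL_hu=\sum_e\big[\delta_e(w_e\nu_e\,\delta_eu)+\mu_e(w_eg_e\,\delta_eu)\big]. \label{eq:gen}
\end{align}
We write $\cL_h^\Omega$ for the generator with the jumps out of $\Omega$ deleted. We also define
\[
\cM_h\alpha=\sum_e\big[\delta_e(w_e\nu_e\,e\cdot\alpha)+\mu_e(w_eg_e\,e\cdot\alpha)\big],\qquad
\cN_h\alpha=\sum_e\delta_e\big(w_e(\nu_e-\eps)\,e\cdot\alpha\big),\qquad \kappa=\frac{h^2}{h+\eps}.
\]
Let $|\varphi|_k(x)$ be the supremum of the derivatives of $\varphi$ of orders $0,\dots,k$ over the ball of radius $h\max_E|e|$ about $x$. We take $h$ small enough that this radius is at most $1$.

\begin{lemma}\label{lem:cons}
For smooth $u$ and $\alpha$, uniformly in $0<\eps\le1$,
\begin{align}
|\cL_hu-b\cdot\nabla u|&\le C(\eps+h|b|_1)\,|\nabla u|_1, \label{eq:c1}\\
|\cL_hu-\cM_h\nabla u|&\le Ch^2V^K|u|_4, \label{eq:c2}\\
|\cM_h\alpha-\cM\alpha-\cN_h\alpha|&\le Ch^2V^K|\alpha|_3, \label{eq:c3}\\
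|\cN_h\alpha|&\le C\kappa V^K|\alpha|_1. \label{eq:c4}
\end{align}
\end{lemma}
\begin{proof}
We have $0\le\beta(s)-1\le C\min(s^2,|s|)$ and $|\beta'(s)|\le C\min(|s|,1)$. Therefore
\begin{align}
0\le\nu_e-\eps\le C\min\Big(\frac{h^2g_e^2}{\eps},\,h|g_e|\Big),\qquad |\nabla\nu_e|\le C\min\Big(\frac{h^2|g_e|}{\eps},\,h\Big)|\nabla g_e| . \label{eq:nu}
\end{align}
Now $\delta_e\varphi(x)=\int_{-1/2}^{1/2}\partial_e\varphi(x+the)\,dt$ and $\min(h^2/\eps,h)\le2\kappa$, which gives Eq.~\eqref{eq:c4}. By the second entries of the minima, the first term in Eq.~\eqref{eq:gen} is at most $C(\eps+h|b|_1)|\nabla u|_1$. The second term differs from $w_eg_e\partial_eu$ by at most $Ch|b|_1|\nabla u|_1$. This gives Eq.~\eqref{eq:c1}.

Next, $\delta_eu-\partial_eu$ and its gradient are $O(h^2|u|_4)$, while $\nu_e$, $g_e$ and their gradients are $O(V^K)$. This gives Eq.~\eqref{eq:c2}. Finally, the expression in Eq.~\eqref{eq:c3} equals $\sum_e[\eps(\delta_e-\partial_e)(w_e\,e\cdot\alpha)+(\mu_e-1)(w_eg_e\,e\cdot\alpha)]$, to which Taylor's theorem applies.
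\end{proof}

\begin{lemma}\label{lem:mom}
For each $m\ge1$ and all small $h$, uniformly in $0<\eps\le1$, we have $\cL_h^\Omega V^m\le C_m-c_mV^m$ on $\Omega$. The chain is irreducible and positive recurrent, and $\av{V^m}_h\le C_m$.
\end{lemma}
\begin{proof}
Every deleted jump increases $V$, so Eq.~\eqref{eq:c1} gives
\[
\cL_h^\Omega V^m\le\cL_hV^m\le V^{m-1}\big[m\,b\cdot\nabla V+C_m(1+h|b|_1)V^{1/2}\big].
\]
Under the first option in (A3), $h|b|_1V^{1/2}\le Ch^{1/(2\ell)}V$ on $\Omega$. Under the second, $h|b|_1V^{1/2}\le Ch(C-b\cdot\nabla V)$. In both cases the inequality follows from (A2) for small $h$.

Every jump can be reversed, so communicating classes are closed. At a minimiser of $V$ in a class we have $\cL^\Omega_hV\ge0$, and hence $V\le C_1/c_1$. All such points lie in a fixed cube, whose grid points belong to $\Omega$ for small $h$ and are joined by unit steps. Thus there is only one class, and the drift criterion applies.
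\end{proof}

\subsection{Entropy production at fixed noise}
In a steady-state, the EPR equals the mean flow of entropy to the environment \cite{Seifert}. For the rates in Eq.~\eqref{eq:rates}, this flow has the same form as the generator.

\begin{lemma}\label{lem:flow}
Suppose that $|u|\le SV^K$ with $S\ge1$. For every $N$ and all small $h$, uniformly in $0<\eps\le1$,
\begin{align}
\eps\Phi_h=\av{\cM_hG-\cL_hu}_h+O(Sh^N). \label{eq:flow}
\end{align}
\end{lemma}
\begin{proof}
By stationarity, the terms containing $\log\pi_h$ cancel in Eq.~\eqref{eq:schnak}, and $\av{\cL_h^\Omega u}_h=0$. If $\Omega$ is infinite, these sums converge absolutely by Lemma \ref{lem:mom}, since the rates grow polynomially and $\pi_h|\log\pi_h|\le\sqrt{\pi_h}$. Hence
\[
\eps\Phi_h=\Big\langle\eps\sum_{y\in\Omega\setminus\{x\}}L_{y,x}\log\frac{L_{y,x}}{L_{x,y}}-\cL_h^\Omega u\Big\rangle_h .
\]
As $B(-s)/B(s)=\exp s$, for $y=x\pm he$ we have $\eps\log(L_{y,x}/L_{x,y})=\pm hg_e(x\pm\frac h2e)$. This is the increment $u(y)-u(x)$ with $\delta_eu$ replaced by $g_e$. So, if no jump from $x$ is deleted, the expression being averaged equals $\cM_hG-\cL_hu$. Otherwise $V(x)\ge R/2$, and the two differ by at most $CSh^{-2}V^{K'}$ for some $K'$. By Lemma \ref{lem:mom}, these states contribute at most $C_jSh^{-2}R^{-j}$ for every $j$, and $R\ge h^{-\gamma}$.
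\end{proof}

We are free to choose $u$ in Eq.~\eqref{eq:flow}. If we can make the observable nearly constant, then its average no longer depends on $\pi_h$.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3) and fix $\eps$. There are numbers $\Phi^{(k)}$, independent of $h$ and $R$, such that for every $n\ge0$,
\begin{align}
\Phi_h=\Phi+\sum_{k=1}^n\Phi^{(k)}h^{2k}+O(h^{2n+2})\qquad\text{as }h\to0 . \label{eq:expansion}
\end{align}
For each $\varphi\in\cP$, the average $\av\varphi_h$ has an expansion of the same form with leading term $\av\varphi$. If $u_0\in\cP$ solves $\cL u_0=\cM G-\eps\Phi$ and $\alpha_e=e\cdot(G-\nabla u_0)$, then
\begin{align}
\eps\Phi^{(1)}=\sum_e\av{\frac{\partial_e(w_eg_e^2\alpha_e)}{12\eps}+\frac{\partial_e^2(w_eg_e\alpha_e)}{8}+\frac{\eps\,\partial_e^3(w_e\alpha_e)-\eps\,\partial_e(w_e\partial_e^3u_0)-w_eg_e\partial_e^3u_0}{24}} . \label{eq:phi1}
\end{align}
\end{theorem}
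\begin{proof}
In this proof, constants may depend on $\eps$. The operators $\delta_e,\mu_e$ and the function $\nu_e$ are even in $h$, and every derivative of $\beta$ of positive order is bounded. So, for $u\in\cP$, both $\cL_hu(x)$ and $\cM_hG(x)$ are smooth functions of $(x,h)\in\R^d\times[-1,1]$, even in $h$, with each derivative bounded by a power of $V$. Taylor's theorem in $h$ gives
\[
\cL_hu=\sum_{k=0}^nh^{2k}\cL^{(k)}u+O(h^{2n+2}V^K),\qquad \cM_hG=\sum_{k=0}^nh^{2k}\psi_k+O(h^{2n+2}V^K).
\]
Here $\cL^{(0)}=\cL$, $\psi_0=\cM G$, each $\psi_k$ is in $\cP$, and each $\cL^{(k)}$ is a linear map from $\cP$ to itself. Using Lemma \ref{lem:cont}, we define recursively $u_k\in\cP$ by
\[
\varphi_k=\psi_k-\sum_{j=1}^k\cL^{(j)}u_{k-j},\qquad \cL u_k=\varphi_k-\av{\varphi_k}.
\]
For $u=\sum_{k=0}^nh^{2k}u_k$, collecting powers of $h$ yields
\[
\cM_hG-\cL_hu=\sum_{k=0}^nh^{2k}\av{\varphi_k}+O(h^{2n+2}V^K).
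\]
We average under $\pi_h$ and apply Lemmas \ref{lem:mom} and \ref{lem:flow}. As $\av{\varphi_0}=\eps\Phi$, we obtain Eq.~\eqref{eq:expansion} with $\eps\Phi^{(k)}=\av{\varphi_k}$. To expand $\av\varphi_h$, we replace $\cM_hG$ by $\varphi$ and use $\av{\cL_hu}_h=O(h^N)$, which was shown in the proof of Lemma \ref{lem:flow}.

Finally, $\varphi_1$ is the coefficient of $h^2$ in $\sum_e[\delta_e(w_e\nu_e(g_e-\delta_eu_0))+\mu_e(w_eg_e(g_e-\delta_eu_0))]$. Up to order $h^4$, we have $\delta_e=\partial_e+\frac{h^2}{24}\partial_e^3$, $\mu_e=1+\frac{h^2}8\partial_e^2$ and $\nu_e=\eps+\frac{h^2g_e^2}{12\eps}$. Substituting gives Eq.~\eqref{eq:phi1}.
\end{proof}

In particular, \textit{Richardson extrapolation} recovers $\Phi$ to any order. For example, $(4\Phi_{h/2}-\Phi_h)/3=\Phi+O(h^4)$.

\subsection{Entropy production at weak noise}
Theorem \ref{thm:main} says nothing when $h\gg\eps$. In that regime $\nu_e\approx h|g_e|/2$, so numerical diffusion dominates the physical noise. Jump processes and their diffusion approximations can dissipate very differently on a limit cycle \cite{FE}. Nevertheless, we now show that the SG chain has the correct EPR. We add one hypothesis on the deterministic flow $\dot x=b(x)$.
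\begin{itemize}
\item[(A4)] The flow has a linearly stable periodic orbit $\Gamma$, and a finite set $Z$ of hyperbolic equilibria, each with at least one unstable direction. There is a smooth function $U$ with $b\cdot\nabla U<0$ outside $\Gamma\cup Z$.
\end{itemize}
Functions such as $U$ are the energy functions of Morse-Smale theory \cite{Meyer}. We write $\rho(x)=\dist(x,\Gamma)$, and $\av\cdot_\Gamma$ for the time average over one period of $\Gamma$. Let $\bar u$ be a smooth function such that $\bar\alpha=G-\nabla\bar u$ satisfies
\begin{align}
b\cdot\bar\alpha=\av{b\cdot G}_\Gamma+O(\rho^3)\qquad\text{near }\Gamma. \label{eq:alphabar}
\end{align}
By Lemma \ref{lem:transport} below, $\bar u$ exists, and $\bar\alpha$ and $\nabla\bar\alpha$ are uniquely determined on $\Gamma$. For $0<p<\infty$, we set
\[
n_p(g)=\frac{1+p}{p^2}\big(\beta(pg)-1\big),\qquad n_0(g)=\frac{g^2}{12},\qquad n_\infty(g)=\frac{|g|}2 .
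\]

\begin{theorem}\label{thm:weak}
Assume (A1)--(A4). There are $\eps_0,c_0,C>0$ such that, for all $\eps\le\eps_0$ and $h\le c_0\sqrt\eps$,
\begin{align}
\frac{|\Phi_h-\Phi|}{\Phi}\le C\,\frac{h^2}{h+\eps}. \label{eq:uniform}
\end{align}
Suppose that $\eps\to0$ within this range and that $h/\eps\to p\in[0,\infty]$. If $p=\infty$, suppose also that each $g_e$ vanishes only on a subset of $\Gamma$ of zero length. Then
\begin{align}
\frac{h+\eps}{h^2}\,\frac{\Phi_h-\Phi}{\Phi}\longrightarrow\cC(p)=\frac{1}{\av{b\cdot G}_\Gamma}\sum_e\av{\partial_e\big(w_e\,n_p(g_e)\,e\cdot\bar\alpha\big)}_\Gamma . \label{eq:crossover}
\end{align}
\end{theorem}

The difficulty is that the phase of the oscillator diffuses slowly, on the time-scale $1/\eps$, so the constants in Lemma \ref{lem:cont} are not uniform. We instead solve the Poisson equation approximately near $\Gamma$. The error in this approximation is amplified by only a fixed power of $1/\eps$, whereas $\pi_h$ concentrates near $\Gamma$ to every polynomial order. The next three lemmas make this precise, and are proved in App.~\ref{app:weak}.

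\begin{lemma}\label{lem:transport}
For every smooth $\varphi$ and every $n\ge1$, there is $u\in C_c^\infty$ such that $\varphi-b\cdot\nabla u-\av\varphi_\Gamma=O(\rho^n)$ near $\Gamma$. It is unique up to a constant and a term $O(\rho^n)$.
\end{lemma}

\begin{lemma}\label{lem:conc}
For each $m\ge2$, if $\eps$ and $h/\sqrt\eps$ are small enough, then
\[
\av{\rho^{2m}}_h\le C\eps^{-1}(h+\eps)^m,\qquad\av{\rho^{2m}}\le C\eps^{m-1}.
\]
\end{lemma}

\begin{lemma}\label{lem:res}
Let $m\ge2$, and let $r\in\cP$ satisfy $|\nabla^jr|\le\eps^m+\rho^{2m}$ for $0\le j\le4$. For small $\eps$, the equation $\cL v=r-\av r$ has a solution $v\in\cP$ with
\[
|\nabla^jv|\le C\eps^{-6}V^K(\eps^m+\rho^{2m}),\qquad0\le j\le4,
\]
where $C$ and $K$ do not depend on $r$ or $\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
We have $\cM G=b\cdot G+\eps\nabla\cdot b$. Fix $m\ge15$ so large that $b\cdot G$, $\nabla\cdot b$ and their first four derivatives are $O(V^m)$. We apply Lemma \ref{lem:transport}, with $n=2m+4$, successively to
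\[
\varphi_0=b\cdot G,\qquad\varphi_1=\nabla\cdot b-\nabla\cdot(A\nabla\bar u_0),\qquad\varphi_j=-\nabla\cdot(A\nabla\bar u_{j-1})\quad(2\le j\le m),
\]
and call the solutions $\bar u_0,\dots,\bar u_m$. They do not depend on $\eps$, and we may take $\bar u=\bar u_0$. With $u^*=\sum_{j=0}^m\eps^j\bar u_j$,
\[
\cM G-\cL u^*=\sum_{j=0}^m\eps^j\av{\varphi_j}_\Gamma+r,\qquad r=\sum_{j=0}^m\eps^j\big(\varphi_j-b\cdot\nabla\bar u_j-\av{\varphi_j}_\Gamma\big)-\eps^{m+1}\nabla\cdot(A\nabla\bar u_m).
\]
Each bracket vanishes to order $2m+4$ on $\Gamma$, and $\rho^2$ is comparable to $V$ at infinity. Hence $|\nabla^jr|\le C(\eps^m+\rho^{2m})$ for $j\le4$. Let $v$ be the solution given by Lemma \ref{lem:res}, and put $u=u^*+v$. Then $\cM G-\cL u$ is constant. Averaging under $\pi$ identifies the constant, and Lemma \ref{lem:conc} bounds $\av r$:
\begin{align}
\cM G-\cL u\equiv\eps\Phi=\av{b\cdot G}_\Gamma+O(\eps). \label{eq:const}
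\end{align}
The leading term, which is familiar from the physics literature \cite{NI}, is positive because $b\cdot G=b^\top A^{-1}b>0$ on $\Gamma$.

We take $c_0\le1$. Then $\eps^{-6}\le h^{-12}$, so the remainder in Lemma \ref{lem:flow} is $O(h^2)$. Subtracting Eq.~\eqref{eq:const} from Eq.~\eqref{eq:flow}, and using Eqs.~\eqref{eq:c2} and \eqref{eq:c3}, we get
\[
\eps(\Phi_h-\Phi)=\av{\cN_h(G-\nabla u)}_h+O\Big(h^2\av{V^K(1+|v|_4)}_h\Big).
\]
As $h\le\sqrt\eps$, the bound of Lemma \ref{lem:res} also holds for $|v|_4$. By Lemma \ref{lem:conc}, $\av{\rho^{4m}}_h\le C\eps^{m-1}$. The Cauchy-Schwarz inequality and Lemma \ref{lem:mom} then give
\[
\av{V^K|v|_4}_h\le C\eps^{-6}\Big(\eps^m+\av{\rho^{4m}}_h^{1/2}\Big)\le C\eps^{(m-13)/2}\le C\eps .
\]
By Eq.~\eqref{eq:c4}, both $v$ and $u^*-\bar u_0$ therefore contribute $O(\kappa\eps)$. Since $h^2=\kappa(h+\eps)$,
\begin{align}
\eps(\Phi_h-\Phi)=\av{\cN_h\bar\alpha}_h+O\big(\kappa(h+\eps)\big). \label{eq:key}
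\end{align}
Together with Eqs.~\eqref{eq:c4} and \eqref{eq:const}, this proves Eq.~\eqref{eq:uniform}.

For the limit, we first identify the weak limit of $\pi_h$. Given $\varphi\in C_c^\infty$, Lemma \ref{lem:transport} gives $\varphi=\av\varphi_\Gamma+b\cdot\nabla y+O(\rho)$ with $y\in C_c^\infty$. As $\av{\cL_hy}_h=0$ for small $h$, Eq.~\eqref{eq:c1} gives $\av{b\cdot\nabla y}_h=O(h+\eps)$. Also $\av\rho_h\to0$ by Lemma \ref{lem:conc}. Thus $\pi_h$ converges weakly to the time average on $\Gamma$. Next, $\nu_e-\eps=\kappa\,n_{h/\eps}(g_e)$, so
\[
\kappa^{-1}\cN_h\bar\alpha=\sum_e\delta_e\big(w_e\,n_{h/\eps}(g_e)\,e\cdot\bar\alpha\big).
\]
This is bounded by $CV^K$, and so is uniformly integrable by Lemma \ref{lem:mom}. The functions $n_{h/\eps}$ converge to $n_p$ in $C^1_{\rm loc}(\R)$ if $p<\infty$, and in $C^1_{\rm loc}(\R\setminus\{0\})$ if $p=\infty$. Hence the sum converges locally uniformly to $\sum_e\partial_e(w_en_p(g_e)\,e\cdot\bar\alpha)$, except, when $p=\infty$, on the closed set $\bigcup_e\{g_e=0\}$. That set is null for the limiting measure. We may therefore pass to the limit in Eq.~\eqref{eq:key}, which gives Eq.~\eqref{eq:crossover}.
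\end{proof}

\begin{remark}[Why these rates]
Consider constant coefficients on a torus, where $\pi_h$ is uniform. If we used any other splitting $b=\sum_eb_e\,e$ in Eq.~\eqref{eq:rates}, replacing $g_e$ by $b_e/w_e$, then the chain would still converge to the diffusion. However, its EPR would be
\[
\Phi_h=\sum_e\frac{b_e^2}{\eps w_e}=\Phi+\sum_e\frac{(b_e-w_eg_e)^2}{\eps w_e}
\]
for every small $h$. So $b_e=w_eg_e$ is the only choice that gives the right limit.

Likewise, take $d=1$, $A=1$, $E=\{1\}$ and $s=hb/\eps\neq0$, and replace $B$ by a positive function $\tilde B$. The mean velocity is correct only if $\tilde B(-s)-\tilde B(s)=s$. In that case $\Phi_h/\Phi=s^{-1}\log(\tilde B(-s)/\tilde B(s))$, which equals $1$ only if $\tilde B(s)=B(s)$. Among such schemes, only SG gives both the velocity and the EPR correctly at every P\'eclet number.
\end{remark}

\section{Example processes}
We now evaluate the error constants for the solvable models of Ref.~\cite{NLG}, and then indicate which other models are covered.

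\subsection{Solvable models}
In both examples $A=I$, $\eps=\sigma^2/2$, the stencil consists of the unit vectors, and $V=1+r^2$ with $r^2=x^2+y^2$. Eq.~\eqref{eq:strong} holds, so the results apply to the infinite grid.

\subsubsection{The Ornstein-Uhlenbeck process}
Let $b=(-\lambda x+\theta y,\,-\theta x-\lambda y)$ with $\lambda>0$. The stationary density is Gaussian with covariance $(\eps/\lambda)I$. We have $\cM G=(\lambda^2+\theta^2)r^2-2\lambda\eps$, so that $\Phi=2\theta^2/\lambda$ and $u_0=-(\lambda^2+\theta^2)r^2/(2\lambda)$. In the first coordinate direction, $\alpha_1=\theta y+\theta^2x/\lambda$, and
\[
\av{g_1\alpha_1}=0,\qquad\av{\partial_x(g_1^2\alpha_1)}=\frac{\eps\theta^2(\lambda^2+\theta^2)}{\lambda^2},\qquad\partial_x^2(g_1\alpha_1)=-2\theta^2 .
\]
The second direction contributes equally, and the third derivatives in Eq.~\eqref{eq:phi1} vanish. Hence
\[
\Phi_h=\frac{2\theta^2}\lambda+\frac{\theta^2(\theta^2-2\lambda^2)}{6\lambda^2\eps}\,h^2+O(h^4),
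\]
and the second-order rate cannot be improved. For the value $\lambda=2$ used in Ref.~\cite{NLG}, the correction is $\theta^2(\theta^2-8)h^2/(12\sigma^2)$. Those authors observed that the discrete EPR can exceed the true one. On fine grids, this happens when $\theta^2>8$, while the EPR is underestimated when $0<\theta^2<8$.

\subsubsection{The Hopf oscillator}
Let $b=(a-r^2)(x,y)+\omega(-y,x)$ with $a>0$ and $\omega\ne0$. Then (A4) holds with $\Gamma=\{r^2=a\}$, $Z=\{0\}$ and $U=(r^2-a)^2$. Near $\Gamma$, the field
\[
\bar\alpha=\omega(-y,x)+\frac{\omega^2}{r^2}(x,y)
\]
differs from $G=b$ by a radial gradient, and satisfies $b\cdot\bar\alpha=\omega^2a=\av{b\cdot G}_\Gamma$. On $\Gamma$ we have $g_1=-\omega y$, $\partial_xg_1=-2x^2$ and $\partial_x\bar\alpha_1=\omega^2(y^2-x^2)/a^2$. Since $n_p$ is even and terms odd in $x$ average to zero,
\[
\av{\partial_x(n_p(g_1)\bar\alpha_1)}_\Gamma=-2\av{x^2\,\omega y\,n_p'(\omega y)}_\Gamma+\frac{\omega^2}{a^2}\av{(y^2-x^2)\,n_p(\omega y)}_\Gamma .
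\]
Integrating by parts in the polar angle shows that the two averages on the right are equal. The second direction again contributes equally, so
\[
\cC(p)=\frac{2(\omega^2-2a^2)}{\omega^2a^3}\av{x^2\,\omega y\,n_p'(\omega y)}_\Gamma .
\]
In particular, writing $\bm\pi$ for the mathematical constant,
\[
\cC(0)=\frac{\omega^2-2a^2}{24a},\qquad\cC(\infty)=\frac{2(\omega^2-2a^2)}{3\bm\pi|\omega|a^{3/2}} .
\]
As $sn_p'(s)>0$ for $s\ne0$, we have $\cC(p)\ne0$ for every $p\in[0,\infty]$ unless $\omega^2=2a^2$. Thus Eq.~\eqref{eq:uniform} is sharp in every regime. The relative error is asymptotic to $\cC(0)h^2/\eps$ for $h\ll\eps$, and to $\cC(\infty)h$ for $h\gg\eps$. A refinement study at weak noise should therefore show first-order convergence until $h$ falls to the order of $\eps$.

\subsection{Models without an explicit steady-state}
Theorem \ref{thm:main} needs no knowledge of $\pi$. It covers the FitzHugh-Nagumo and Lorenz systems, which have quadratic Lyapunov functions, under any noise satisfying (A1). Its proof also applies on a torus, with $V\equiv1$, no truncation, and $h$ dividing the period. This covers any finite network of noisy Kuramoto oscillators, with or without frustration. The van der Pol oscillator considered in Ref.~\cite{NLG} does not satisfy (A2), and we make no claim about it.

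\section{Discussion}
The EPR depends on ratios of forward and backward rates, so a chain can approximate the motion of a diffusion and still misrepresent its dissipation. We have shown that this does not happen when a single field, $D^{-1}b$, fixes the rate ratio on every edge and the rates are exponentially fitted. The EPR then converges at second order in any dimension, for anisotropic noise and unbounded drift, and can be extrapolated to any order. For limit-cycle oscillators, it remains accurate at cell P\'eclet numbers as large as a multiple of $\eps^{-1/2}$.

Several questions remain. We have assumed smooth coefficients and non-degenerate noise. Theorem \ref{thm:weak} does not cover grids coarser than a multiple of $\sqrt\eps$, or chaotic attractors. Finally, our chains are built from known coefficients. Chains inferred by counting transitions in data are affected by recrossings of the cell boundaries \cite{NLG,Rengifo}, and need a separate analysis.

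\begin{thebibliography}{99}
\bibitem{Seifert} U. Seifert, ``Stochastic thermodynamics, fluctuation theorems and molecular machines,'' \textit{Rep. Prog. Phys.} 75, 126001, 2012.
\bibitem{Jiang} D.-Q. Jiang, M. Qian and M.-P. Qian, \textit{Mathematical Theory of Nonequilibrium Steady States}. Springer, 2004.
\bibitem{Busiello} D. M. Busiello, J. Hidalgo and A. Maritan, ``Entropy production for coarse-grained dynamics,'' \textit{New J. Phys.} 21, 073004, 2019.
\bibitem{NLG} R. Nartallo-Kaluarachchi, R. Lambiotte and A. Goriely, ``Coarse-graining nonequilibrium diffusions with Markov chains,'' arXiv:2511.05366, 2025.
\bibitem{SG} D. L. Scharfetter and H. K. Gummel, ``Large-signal analysis of a silicon Read diode oscillator,'' \textit{IEEE Trans. Electron Devices} 16, 64--77, 1969.
\bibitem{MT} S. P. Meyn and R. L. Tweedie, ``Stability of Markovian processes III: Foster-Lyapunov criteria for continuous-time processes,'' \textit{Adv. Appl. Probab.} 25, 518--548, 1993.
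\bibitem{Schnakenberg} J. Schnakenberg, ``Network theory of microscopic and macroscopic behavior of master equation systems,'' \textit{Rev. Mod. Phys.} 48, 571, 1976.
\bibitem{WPE} H. Wang, C. S. Peskin and T. C. Elston, ``A robust numerical algorithm for studying biomolecular transport processes,'' \textit{J. Theor. Biol.} 221, 491--511, 2003.
\bibitem{Holubec} V. Holubec, K. Kroy and S. Steffenoni, ``Physically consistent numerical solver for time-dependent Fokker-Planck equations,'' \textit{Phys. Rev. E} 99, 032117, 2019.
\bibitem{Heida} M. Heida, M. Kantner and A. Stephan, ``Consistency and convergence for a family of finite volume discretizations of the Fokker-Planck operator,'' \textit{ESAIM: M2AN} 55, 3017--3042, 2021.
\bibitem{Chandran} S. Chandran and Y. Wang, ``Structure-preserving detailed-balance master-equation discretizations for Fokker-Planck equations,'' arXiv:2608.30121, 2026.
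\bibitem{Stutzer} L. T. Stutzer, C. Dieball and A. Godec, ``Stochastic calculus for pathwise observables of Markov-jump processes: Unification of diffusion and jump dynamics,'' arXiv:2508.04647, 2025.
\bibitem{BV} N. Bou-Rabee and E. Vanden-Eijnden, ``Continuous-time random walks for the numerical solution of stochastic differential equations,'' \textit{Mem. Amer. Math. Soc.} 256, 2018.
\bibitem{TT} D. Talay and L. Tubaro, ``Expansion of the global error for numerical schemes solving stochastic differential equations,'' \textit{Stoch. Anal. Appl.} 8, 483--509, 1990.
\bibitem{MST} J. C. Mattingly, A. M. Stuart and M. V. Tretyakov, ``Convergence of numerical time-averaging and stationary measures via Poisson equations,'' \textit{SIAM J. Numer. Anal.} 48, 552--577, 2010.
\bibitem{MW} T. S. Motzkin and W. Wasow, ``On the approximation of linear elliptic differential equations by difference equations with positive coefficients,'' \textit{J. Math. and Phys.} 31, 253--259, 1952.
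\bibitem{Tropp} J. A. Tropp, ``Integer factorization of a positive-definite matrix,'' \textit{SIAM J. Discrete Math.} 29, 1783--1791, 2015.
\bibitem{BBMvor} J. F. Bonnans, G. Bonnet and J.-M. Mirebeau, ``Monotone discretization of anisotropic differential operators using Voronoi's first reduction,'' \textit{Constr. Approx.} 59, 2024.
\bibitem{BBM} J. F. Bonnans, G. Bonnet and J.-M. Mirebeau, ``Second order monotone finite differences discretization of linear anisotropic differential operators,'' \textit{Math. Comp.} 90, 2671--2703, 2021.
\bibitem{XZ} J. Xu and L. Zikatanov, ``A monotone finite element scheme for convection-diffusion equations,'' \textit{Math. Comp.} 68, 1429--1446, 1999.
\bibitem{FE} G. Falasco and M. Esposito, ``Macroscopic stochastic thermodynamics,'' arXiv:2307.12406, 2023.
\bibitem{Meyer} K. R. Meyer, ``Energy functions for Morse Smale systems,'' \textit{Amer. J. Math.} 90, 1031--1040, 1968.
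\bibitem{NI} R. Nagayama and S. Ito, ``Duality between dissipation-coherence trade-off and thermodynamic speed limit based on thermodynamic uncertainty relation for stochastic limit cycles,'' arXiv:2509.06421, 2025.
\bibitem{Rengifo} D. Rengifo, J. Meibohm and S. H. L. Klapp, ``How coarse graining hides irreversibility, and how to recover it,'' arXiv:2612.30862, 2026.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{Lieberman} G. M. Lieberman, \textit{Second Order Parabolic Differential Equations}. World Scientific, 1996.
\end{thebibliography}

\appendix
\section{The Poisson equation and the entropy flow}\label{app:elliptic}
Here we prove Lemma \ref{lem:cont}. We first record a scaled Schauder estimate. Fix $k$ and $x$, and let $\mathcal B$ be the ball about $x$ of radius $\varrho=\eps V(x)^{-K}$. The function $\tilde v(y)=v(x+\varrho y)$ satisfies
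\[
\nabla_y\cdot(A\nabla_y\tilde v)+(\varrho/\eps)\,b\cdot\nabla_y\tilde v=(\varrho^2/\eps)\,\cL v .
\]
For $K$ large, the coefficients are bounded in $C^{k+1}$ on the unit ball, uniformly in $x$ and $\eps$. The interior estimates \cite[Ch.~6]{GT} give
\begin{align}
|\nabla^kv(x)|\le C\varrho^{-k}\Big(\sup_{\mathcal B}|v|+\sum_{j\le k}\sup_{\mathcal B}|\nabla^j\cL v|\Big). \label{eq:schauder}
\end{align}

In the rest of this appendix, constants may depend on $\eps$. Let $\zeta_n$ be radial cutoffs increasing to $1$, with uniformly bounded derivatives. For $u\in\cP$, we let $n\to\infty$ in $\av{\cL(\zeta_nu)}=0$ and obtain $\av{\cL u}=0$. If $|\varphi|\le CV^m$, the drift criterion shows that
\[
u(x)=-\int_0^\infty\big(\mathbb E_x\varphi(X(t))-\av\varphi\big)\,dt
\]
converges and is $O(V^m)$. It solves the Poisson equation in the sense of distributions, so it is smooth. By Eq.~\eqref{eq:schauder}, it lies in $\cP$.

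The density $\pi$ is smooth and positive. Harnack's inequality \cite[Ch.~8]{GT}, rescaled in the same way, bounds $\pi(x)$ by a constant times its mean over $\mathcal B$. As $\pi$ has all moments, both $\pi$ and $\pi\log\pi$ decay faster than any power. By monotone convergence,
\[
\eps\Phi=\lim_{n\to\infty}\int\zeta_n\,J\cdot(G-\eps\nabla\log\pi)\,dx .
\]
Integrating by parts, and using $\nabla\cdot J=0$ in the second line,
\begin{align*}
\int\zeta_nJ\cdot G\,dx&=\int\big[\zeta_n\,b\cdot G+\eps\nabla\cdot(\zeta_nb)\big]\pi\,dx\longrightarrow\av{\cM G},\\
\int\zeta_nJ\cdot\nabla\log\pi\,dx&=-\int\big[\pi\log\pi\;b\cdot\nabla\zeta_n+\eps(\pi\log\pi-\pi)\nabla\cdot(A\nabla\zeta_n)\big]dx\longrightarrow0 .
\end{align*}
This proves that $\eps\Phi=\av{\cM G}$.

\section{Stencils for non-diagonal diffusion}\label{app:stencil}
Let $a_0I\preceq A\preceq a_1I$. Let $E$ contain one vector from each pair $\pm e\in\Z^d$ with $0<|e|_\infty\le n$, including the unit vectors. Write $A=\sum_i\lambda_iv_iv_i^\top$ with orthonormal $v_i$, and round $nv_i$ to an integer vector $z_i$. Then
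\[
A-\sum_i\frac{\lambda_i-a_0/2}{n^2}\,z_iz_i^\top=\frac{a_0}2I+O(a_1/n).
\]
For $n$ large, depending only on $d$ and $a_1/a_0$, this matrix is strictly diagonally dominant with positive diagonal. It remains so after subtracting $\eta\sum_Eee^\top$ with $\eta>0$ small. Any such matrix is a non-negative combination of matrices $ee^\top$, where $e$ is a unit vector or a sum or difference of two. Hence $A=\sum_Ea_e\,ee^\top$ with every $a_e>0$.

To choose the weights smoothly, we minimise over symmetric matrices $\Theta$ the function
\[
\sum_{e\in E}\exp(e^\top\Theta e)-\Tr(A\Theta)=\sum_{e\in E}\big[\exp(e^\top\Theta e)-a_e\,e^\top\Theta e\big].
\]
As the matrices $ee^\top$ span the symmetric matrices, it is coercive and has a positive-definite Hessian. Its unique minimiser $\Theta(A)$ is therefore smooth in $A$, by the implicit function theorem. The first-order condition is Eq.~\eqref{eq:stencil} with
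\[
w_e(x)=\exp\big(e^\top\Theta(A(x))\,e\big).
\]
The required bounds follow from (A1), since $A(x)$ ranges over a compact set of positive-definite matrices.

\section{Estimates near a limit cycle}\label{app:weak}
Let $\xi(t)$ be the periodic solution that traces out $\Gamma$, and let $T$ be its period.

\subsection{The transport equation}
We prove Lemma \ref{lem:transport} by induction on the order of vanishing. On $\Gamma$, the equation reads $\frac d{dt}u(\xi(t))=\varphi(\xi(t))-\av\varphi_\Gamma$. It has a periodic solution, unique up to a constant, which we extend smoothly.

Suppose that the residual is $O(\rho^k)$ with $k\ge1$. Its leading Taylor term is a $T$-periodic family $S(t,\cdot)$ of homogeneous polynomials of degree $k$ on the normal spaces of $\Gamma$. Let $\Psi_{t',t}$ be the linearised flow on these spaces. If a function is $O(\rho^k)$ with leading term $Q$, then its derivative along $b$ is $O(\rho^k)$ with leading term $\frac d{ds}Q(t+s,\Psi_{t+s,t}y)|_{s=0}$. As $\Psi$ contracts exponentially, this equals $S$ for exactly one periodic $Q$, namely
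\begin{align}
Q(t,y)=-\int_0^\infty S(t+s,\Psi_{t+s,t}y)\,ds . \label{eq:Q}
\end{align}
It is smooth in $t$, because it solves a linear differential equation with smooth coefficients. Adding to $u$ a compactly supported function with leading term $Q$ makes the residual $O(\rho^{k+1})$. This proves existence, and uniqueness holds at each step.

\subsection{A Lyapunov function}
We construct a smooth function $H$, equal to a multiple of $V$ outside a compact set, such that
\begin{align}
c\rho^2\le H\le C\rho^2,\qquad b\cdot\nabla H\le-c\dist(\cdot,\Gamma\cup Z)^2, \label{eq:H1}
\end{align}
and such that, at each $z\in Z$,
\begin{align}
\nabla H(z)=0,\qquad\Tr\big(A\nabla^2H\big)(z)<0 . \label{eq:H2}
\end{align}

The function $U$ is constant on $\Gamma$, and we take this constant to be zero. Choose $k$ so that $\Gamma\cup Z\subset\{V<k\}$ and $b\cdot\nabla V<0$ on $\{V\ge k\}$. The set $\{V\le k\}$ is forward invariant, so any minimiser of $U$ on it lies in $\Gamma\cup Z$. It cannot lie in $Z$, as $U$ decreases along unstable manifolds. Since $k$ can be arbitrarily large, $U>0$ outside $\Gamma$.

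Let $\zeta$ be a cutoff equal to $1$ on $\{V\le k+1\}$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,k]$, $\chi'>0$ on $(k,\infty)$, and $\chi(t)=t$ for large $t$. For $M$ large, $U_1=\zeta U+M\chi(V)$ is positive outside $\Gamma$ and has $b\cdot\nabla U_1<0$ outside $\Gamma\cup Z$. At $z\in Z$, the function $b\cdot\nabla U_1$ has a maximum and $\nabla b(z)$ is invertible. Hence $\nabla U_1(z)=0$.

Near $\Gamma$, Eq.~\eqref{eq:Q} with $S=-|y|^2$ gives a function $q_\Gamma$ comparable to $\rho^2$ with $b\cdot\nabla q_\Gamma\le-c\rho^2$. Near $z$, we use smooth coordinates $(x_s,x_u)$ in which the local stable and unstable manifolds are the coordinate subspaces. By hyperbolicity, there are positive-definite quadratic forms $q_s(x_s)$ and $q_u(x_u)$ with $b\cdot\nabla q_s\le-cq_s$ and $b\cdot\nabla q_u\ge cq_u$ locally. With cutoffs $\zeta_\Gamma,\zeta_z$ supported in disjoint neighbourhoods of this kind, we set
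\[
H=U_1+\eta\,\zeta_\Gamma q_\Gamma+\eta\sum_{z\in Z}\zeta_z\big(q_s-q_u-\tanh(M'q_u/\eta)\big).
\]
The added terms are $O(\eta)$, uniformly in $M'$. Their derivative along $b$ is at most $-c\eta\dist(\cdot,\Gamma\cup Z)^2$ where a cutoff equals $1$, and at most $C\eta$ where it varies. So Eq.~\eqref{eq:H1} holds for small $\eta$ and any $M'>0$. The Hessian of $H$ at $z$ depends on $M'$ only through the term $-M'\nabla^2q_u(z)$, where $\nabla^2q_u(z)$ is positive semidefinite and non-zero. Taking $M'$ large gives Eq.~\eqref{eq:H2}.

\subsection{Concentration of the stationary distribution}
Fix $m\ge2$. We claim that there is $L\ge1$ such that, when $\eps$ and $h/\sqrt\eps$ are small,
\begin{align}
\cL^\Omega_hH^m\le-c\eps H^m+C(h+\eps)^m\,\mathbf 1\big\{\rho\le L\sqrt{h+\eps}\big\}. \label{eq:drift}
\end{align}
We claim the same for $\cL$, with $h=0$, for which Eq.~\eqref{eq:c1} also holds. Lemma \ref{lem:conc} then follows from the drift criterion applied to $1+\Lambda H^m$, on letting $\Lambda\to\infty$. We check the claim in four regions.

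\textit{Far from the origin.} Here $H=MV$, and Lemma \ref{lem:mom} gives $\cL_h^\Omega H^m\le-cH^m$. For small $h$, this is the only region in which jumps are deleted.

\textit{Near $\Gamma$.} Eqs.~\eqref{eq:c1} and \eqref{eq:H1} give
\[
\cL_hH^m\le-c\rho^{2m}+C(h+\eps)(\rho+h)^{2m-2}.
\]
For $L$ large and $\rho>L\sqrt{h+\eps}$, the second term is at most half the size of the first. Otherwise both it and $H^m$ are $O((h+\eps)^m)$.

\textit{Near $z\in Z$.} Put $s=|x-z|$. By Eq.~\eqref{eq:H2}, in a fixed neighbourhood of $z$ we have $\nabla\cdot(A\nabla H)\le-c$ and $|\nabla H|\le Cs$. Also $H\ge c$ there. For small $\eps$,
\[
\cL H^m=mH^{m-1}\Big[b\cdot\nabla H+\eps\nabla\cdot(A\nabla H)+\eps(m-1)\frac{\nabla H^\top A\nabla H}{H}\Big]\le-c(s^2+\eps).
\]
Both $g_e$ and $\nabla H^m$ vanish at $z$. Thus Eq.~\eqref{eq:nu} gives $|\cN_h\nabla H^m|\le Ch(s+h)$, and by Eqs.~\eqref{eq:c2} and \eqref{eq:c3},
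\[
|\cL_hH^m-\cL H^m|\le Ch(s+h)\le\tfrac c2s^2+C'h^2 .
\]
If $h^2/\eps$ is small, then $\cL_hH^m\le-c\eps/2$, as required.

\textit{The remaining compact set.} Here $b\cdot\nabla H^m\le-c$, and Eq.~\eqref{eq:c1} gives $\cL_hH^m\le-c+C(h+\eps)$. This completes the proof of Eq.~\eqref{eq:drift}.

\subsection{The Poisson equation at weak noise}
We prove Lemma \ref{lem:res}. By Lemma \ref{lem:cont}, there is a solution $v\in\cP$ with $|v|\le C_\eps V^m$. By Lemma \ref{lem:conc},
\[
|\cL v|\le C\eps^{-1}(\eps^m+H^m).
\]
Let $\mathcal T_L=\{\rho\le L\sqrt\eps\}$, with $L$ chosen so that Eq.~\eqref{eq:drift} holds for $\cL$ with both exponents $m$ and $m+1$. Outside $\mathcal T_L$, we have $|\cL v|\le C\eps^{-1}H^m$. For $C_1$ large and any $\eta>0$, the functions
\[
F_\pm=\pm v-C_1\eps^{-2}H^m-\eta H^{m+1}
\]
therefore satisfy $\cL F_\pm>0$ outside $\mathcal T_L$. They tend to $-\infty$ at infinity, so their maxima are attained in $\mathcal T_L$. We normalise $\min_{\mathcal T_L}v=0$ and let $\eta\to0$, to obtain
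\begin{align}
-C_1\eps^{-2}H^m\le v\le\max_{\mathcal T_L}v+C_1\eps^{-2}H^m\qquad\text{on }\R^d. \label{eq:barrier}
\end{align}

It remains to bound $v$ in the tube. We pass to a frame that moves with the oscillator, and set
\[
F(t,y)=v\big(\xi(t)+\sqrt\eps\,y\big)+C_2\eps^{m-2},\qquad t\in\R,\quad|y|\le2L .
\]
By Eq.~\eqref{eq:barrier}, $F\ge0$ for $C_2$ large. It is $T$-periodic in $t$ and satisfies
\[
\partial_tF+\nabla_y\cdot(A\nabla_yF)+\frac{b(\xi+\sqrt\eps\,y)-b(\xi)}{\sqrt\eps}\cdot\nabla_yF=\cL v=O(\eps^{m-1}).
\]
After reversing time, this is a parabolic equation whose coefficient bounds and ellipticity constant are independent of $\eps$. We apply the parabolic Harnack inequality \cite{Lieberman}. For a non-negative solution, it bounds the supremum over an interior cylinder by a constant times the sum of the infimum over a strictly later interior cylinder and the supremum of the source term. We take two cylinders of radius $L$ and duration $T$. By periodicity, each corresponds to the whole of $\mathcal T_L$. Hence
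\[
\max_{\mathcal T_L}v\le C\big(C_2\eps^{m-2}+\eps^{m-1}\big).
\]
With Eq.~\eqref{eq:barrier}, this gives $|v|\le C\eps^{-2}(\eps^m+\rho^{2m})$ on $\R^d$. The weight $\eps^m+\rho^{2m}$ changes by a bounded factor across any ball of radius at most $\eps$. Applying Eq.~\eqref{eq:schauder} with $k\le4$ costs a further factor of at most $C\eps^{-4}V^K$, which completes the proof.
\end{document}
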